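\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\tc}{\mathfrak t}
\newcommand{\K}{{\cal K}}
\newcommand{\W}{{\cal W}}
\newcommand{\DD}{{\cal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\begin{document}

\centerline{\bf TWO DIMENSIONAL QCD ON ANY SURFACE}
\centerline{\bf IS A GAUSSIAN MATRIX MODEL WITH POSITIVE WEIGHT}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Caselle, D'Adda, Magnea and Panzeri wrote the partition functions of two
dimensional QCD on the cylinder and the torus as alternating sums of
exponentials of $1/g^2$. They asked for a representation in such
exponentials for any genus and any number of boundaries. We prove that
there is one without signs. For every compact connected gauge group, every
surface and all boundary holonomies, the partition function is a Gaussian
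integral over $m$ adjoint matrices against an explicit weight that is
nonnegative and independent of the coupling. The number $m$ is an absolute
constant, the same for all $N$ and all surfaces. Surfaces are sewn by adding
the matrices. The number of integration variables is of optimal order, and
positivity fails if the zero point energy is raised by any amount.
\end{abstract}

\section{Introduction}

Two dimensional QCD (QCD2) is solved by its character expansion \cite{char}.
Let $G$ be a compact connected group of dimension $D$, and let $t$ be the
squared coupling times the area. A surface of genus $\gamma$ with boundary
holonomies $g_1,\dots,g_n$ has the kernel
\begin{equation}
\K_{\gamma,n}(g_1,\dots,g_n;t)=\sum_R d_R^{\,2-2\gamma-n}
\chi_R(g_1)\cdots\chi_R(g_n)\,e^{-tC_2(R)/2}. \label{char}
\end{equation}
The path integral, on the other hand, is formally a superposition of
exponentials of $1/t$ with positive coefficients.

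Caselle, D'Adda, Magnea and Panzeri \cite{CDMP} connected the two pictures
on the cylinder and the torus, for $U(N)$ and $SU(N)$. They reduced the
theory to a one dimensional Kazakov--Migdal (KM) model \cite{KM} with
periodic eigenvalues, and obtained a modular inversion of (\ref{char}) as an
alternating sum of Gaussians. The disk had been treated in \cite{disk}, and
for general groups the cylinder formula goes back to Frenkel \cite{Fr}.
Ref.~\cite{CDMP} ends by asking for a representation of all the kernels
(\ref{char}) in exponentials of $1/t$, perhaps through a matrix model on a
graph. It notes that additivity of the area under sewing is hard to see in
such a form.

Expansions in $e^{-S/t}$ have since been obtained from nonabelian
localization \cite{Wit} and Poisson summation \cite{sphere}. They were made
rigorous for general groups and surfaces in \cite{loc}, and computed to all
orders around each $SU(2)$ instanton in \cite{GPPSY}. Their coefficients
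have both signs and are in general distributions. The closest positive
formula is that of Fran\c cois, Garc\'{\i}a-Zelada, L\'evy and Tarrago
\cite{FGLT}, who express the $U(N)$ kernels through volumes of honeycomb
polytopes. There the area enters through Dyson's Brownian motion on the
circle. This is the cylinder kernel again, which is either a path integral
or the alternating sum of \cite{CDMP}.

In this paper we obtain a representation that is at once finite dimensional,
Gaussian in $1/t$ and positive. Write
$\varphi_t(\xi)=(2\pi t)^{-k/2}e^{-|\xi|^2/2t}$ for $\xi\in\mathbb R^k$, and
let
\[
\Omega_k(x)=\Gamma(k/2)\,(2/x)^{k/2-1}J_{k/2-1}(x)
\]
be the Fourier transform of the uniform measure on the unit sphere of
$\mathbb R^k$. Our result is the following.

\medskip
{\it There is an absolute constant $C_0$ such that, for every compact
connected $G$ with any bi-invariant metric, every integer $k\ge C_0D$, all
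$\gamma,n\ge0$ and all $g_1,\dots,g_n$,
\begin{equation}
\K_{\gamma,n}(g_1,\dots,g_n;t)=\int_{\mathbb R^k}d\xi\;\varphi_t(\xi)\,
\W_{\gamma,n}(g_1,\dots,g_n;|\xi|), \label{main}
\end{equation}
where, for every $s>0$,}
\begin{equation}
\W_{\gamma,n}(g_1,\dots,g_n;s)=\sum_R d_R^{\,2-2\gamma-n}
\prod_{i=1}^n\chi_R(g_i)\;\Omega_k\big(s\sqrt{C_2(R)}\big)\ \ge\ 0 .
\label{pos}
\end{equation}

With $k=mD$, the variable $\xi$ is a set of $m$ matrices in the Lie algebra,
and $m$ depends neither on the group nor on the surface. The identity
(\ref{main}) by itself is elementary: for $k=1$ it is the classical relation
between the heat and wave equations \cite{wave}. The new statement is the
inequality (\ref{pos}). It says that $t^{k/2}\K_{\gamma,n}$ is completely
monotone in $1/t$, that is, the Laplace transform of a positive density of
states. To our knowledge this was not known even for the disk.

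The plan is as follows. Section 2 collects properties of the disk kernel at
real coupling, and section 3 bounds it at complex coupling. In section 4 we
invert the Laplace transform and show that the saddle point fixes the sign.
Section 5 treats arbitrary groups and surfaces, the sewing law and
optimality. Section 6 contains our conclusions, and the appendix proves a
small area estimate used in section 3.

\section{The Kernel on the Disk}

The disk kernel $p_t=\K_{0,1}$ is the heat kernel on $G$, with
$\partial_tp_t=\frac12\Delta p_t$. It is a class function, invariant under
inversion and holomorphic for ${\rm Re}\,t>0$. In sections 2--4 and in the
appendix, $G$ is simple and simply connected, and its long roots have squared
length $2$. There we take $p_t$ to be a density for the Riemannian volume,
which only changes it by a constant factor. The letter $C$ denotes absolute
constants, independent of $G$.

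Let $\tc\subset\g$ be a Cartan subalgebra, $\rho$ the Weyl vector, and $h$
the dual Coxeter number ($h=N$ for $SU(N)$). Then
\begin{equation}
\sum_{\alpha>0}\alpha(x)^2=h|x|^2,\qquad {\rm Ric}=\frac h2,\qquad
|\rho|^2=\frac{hD}{12},\qquad D\le3h^2 . \label{lie}
\end{equation}
Besides the Euclidean norm $|Y|$ we use the operator norm $\|Y\|$ of
${\rm ad}\,Y$, with closed balls $B_a=\{\|Y\|\le a\}$. By (\ref{lie}),
$|Y|^2\le (D/2h)\|Y\|^2$. Kostant's convexity theorem \cite{Ko} states that
the projection on $\tc$ of the orbit of $x\in\tc$ is the convex hull of the
Weyl orbit of $x$. It gives
\begin{equation}
\|Y\|=\max_{v\in{\cal O}}\langle v,Y\rangle , \label{norm}
\end{equation}
where ${\cal O}$ is the adjoint orbit of a long root. Each $v\in{\cal O}$
has $|v|^2=\|v\|=2$ and $e^{2\pi v}=1$.

For $x\in\tc$ put $J(x)=\prod_{\alpha>0}2\sin\frac{\alpha(x)}2$ and
$\varpi(x)=\prod_{\alpha>0}\alpha(x)$. The ratio $j=J/\varpi$ extends to an
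invariant function on $\g$. The exponential map has Jacobian $j^2$, and it
is injective with dense image on ${\cal U}=\{\|Y\|<2\pi\}$.

We need three known formulas, in which $\varphi_t$ is the Gaussian on $\g$.
The first is the wrapping formula \cite{DW}: for ${\rm Re}\,z>0$ and
continuous $F$,
\begin{equation}
\int_G p_z\,F=e^{z|\rho|^2/2}\int_\g dY\,\varphi_z(Y)\,j(Y)\,F(e^Y).
\label{wrap}
\end{equation}
Both sides are conjugation invariant, and for $F=\chi_R$ the identity is
Kirillov's character formula.

For the second, recall that the radial Laplacians on $G$ and $\g$ are
$J^{-1}(\Delta_\tc+|\rho|^2)J$ and $\varpi^{-1}\Delta_\tc\varpi$. Hence
$e^{-t|\rho|^2/2}j(Y)p_t(e^Y)$ solves the flat heat equation. It vanishes on
$\partial{\cal U}$ and starts from $\delta(Y)$, so it is the Dirichlet heat
kernel of ${\cal U}$. With $b$ a standard Brownian bridge in $\g$, this reads
\begin{equation}
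\begin{split}
j(Y)\,p_t(e^Y)&=e^{t|\rho|^2/2}\,\varphi_t(Y)\,P_t(Y),\qquad Y\in{\cal U},\\
P_t(Y)&={\rm Prob}\{\sigma Y+\sqrt t\,b_\sigma\in{\cal U}
\ \text{ for all }\sigma\in[0,1]\}.
\end{split}\label{dir}
\end{equation}

The third is the cylinder formula of \cite{CDMP,Fr}. For $x,y$ in the
fundamental alcove, and up to a positive factor depending only on $t$,
\begin{equation}
J(x)J(y)\,\K_{0,2}(e^{-y},e^x;t)\ \propto\
\sum_{w\in W_{\rm aff}}\det(w)\,e^{-|x-wy|^2/2t}. \label{cyl}
\end{equation}
By the reflection principle this is the Dirichlet heat kernel of the alcove.

Gaussian measures and their marginals are log-concave \cite{Pre}, and both
${\cal U}$ and the alcove are convex. Therefore $P_t(Y)$ is log-concave in
$Y$, and (\ref{cyl}) is log-concave in $x$ \cite{BL}. Dividing by $J(y)$ and
taking limits, we see that $J(x)\K_{0,2}(g,e^x;t)$ is log-concave on the
alcove for every $g\in G$.

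We turn to differential inequalities for $L=\log p_t$. It obeys
$\partial_tL=\frac12(\Delta L+|\nabla L|^2)$. Put
\[
\DD=\partial_t-\tfrac12\Delta-\nabla L\cdot\nabla .
\]
Below, the maximum principle is applied to $p_{t+\eta}$, and then
$\eta\to0$. The left invariant derivative $\partial_v$ is a Killing field,
so $\DD\,\partial_v^2L=|\nabla\partial_vL|^2\ge(\partial_v^2L)^2/|v|^2$.
This gives Hamilton's inequality \cite{Ham},
\begin{equation}
\partial_v^2L\ge-|v|^2/t . \label{ham}
\end{equation}
For $v\in{\cal O}$ the function $a\mapsto L(ge^{av})$ has period $2\pi$.
Taylor's formula and (\ref{ham}) give $0\ge2\pi\,\partial_vL-(2\pi)^2/t$, so
by (\ref{norm})
\begin{equation}
\|\nabla L\|\le2\pi/t . \label{grad}
\end{equation}
Bochner's formula gives
\begin{equation}
\DD\,\Delta L=-\DD\,|\nabla L|^2=|\nabla^2L|^2+\tfrac h2|\nabla L|^2 .
\label{boch}
\end{equation}
Starting from (\ref{grad}) at $t=1/2h$, we deduce
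\begin{equation}
|\nabla L|^2\le CDh\,e^{-ht/2}\qquad (ht\ge\tfrac12). \label{decay}
\end{equation}

Finally we need the Li--Yau inequality in the form found by Baudoin and
Garofalo \cite{LY}. Put $\beta=e^{ht/6}-1$, $\mu=h/6\beta$ and
$X=-\Delta L+\beta|\nabla L|^2$. Use (\ref{boch}) together with
\[
|\nabla^2L|^2\ge(\Delta L)^2/D\ge-2\mu\Delta L-D\mu^2 .
\]
Since $\beta'=h(1+\beta)/6$ and $\mu'=-(1+\beta)\mu^2$, the terms in
$|\nabla L|^2$ cancel, and we find
$\DD(X-D\mu)\le-2(1+\beta)\mu\,(X-D\mu)$. As $\mu(0+)=\infty$, it follows
that $X\le D\mu$. In particular
\begin{equation}
-\Delta L\le D\mu(t),\qquad \mu(t)\le\frac1t,\qquad
\int_{1/h}^\infty\mu\,dt=-\log(1-e^{-1/6})<2 . \label{ly}
\end{equation}

\section{The Kernel at Complex Coupling}

Fix $g\in G$, $t>0$ and a real $\eps$, and put $\zeta=1/(1+i\eps)$. The
coupling $\zeta t$ satisfies ${\rm Re}(1/\zeta t)=1/t$. We want to bound
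$|p_{\zeta t}(g)|$ by $p_t(g)$ itself. Complex time Gaussian bounds
\cite{Dav} do not suffice, because we can afford neither a factor diverging
as $t\to0$ nor one growing with $D$ at $\eps=0$. We follow the weighted
energy method of Davies \cite{Dav}, but take the weight from the Brownian
bridge, as in Schr\"odinger's interpolation problem \cite{Zam}.

For $0<\tau<t$ let
\begin{equation}
f_\tau(x)=p_{t-\tau}(x^{-1}g),\qquad \psi_\tau=p_{\zeta\tau},\qquad
E(\tau)=\int_G|\psi_\tau|^2\,\frac{f_\tau}{p_\tau}. \label{E}
\end{equation}
The map $\iota(x)=x^{-1}g$ preserves the volume and exchanges $p_{t/2}$ with
$f_{t/2}$. Since $p_{\zeta t}(g)=\int\psi_{t/2}\,(\psi_{t/2}\circ\iota)$, the
Cauchy--Schwarz inequality gives
\begin{equation}
|p_{\zeta t}(g)|\le E(t/2). \label{cs}
\end{equation}

To differentiate $E$, write
\[
A=\sqrt{p_\tau f_\tau},\qquad e^{\eta}=\sqrt{f_\tau/p_\tau},\qquad
r=\psi_\tau/p_\tau,\qquad \chi=e^\eta\psi_\tau=Ar ,
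\]
so that $E=\int|\chi|^2$. The forward equation for $p_\tau$ and the backward
equation for $f_\tau$ imply
\[
\partial_\tau\eta+\tfrac12|\nabla\eta|^2=Q,\qquad Q=-\frac{\Delta A}{2A}.
\]
Integration by parts gives
\begin{align*}
\int e^{2\eta}\bar\psi\Delta\psi&=-\int|\nabla\chi|^2
+\int|\nabla\eta|^2|\chi|^2
-2i\int A^2\,\nabla\eta\cdot{\rm Im}(\bar r\nabla r),\\
\int|\nabla\chi|^2&=\int A^2|\nabla r|^2+2\int Q|\chi|^2 .
\end{align*}
Put $c={\rm Re}\,\zeta=1/(1+\eps^2)$. From
$\partial_\tau\psi=\frac\zeta2\Delta\psi$ we obtain
\begin{equation}
\begin{split}
\tfrac12E'={}&(1-c)\int Q|\chi|^2\\
&-\int A^2\Big[\tfrac{1-c}2|\nabla\eta|^2|r|^2+\tfrac c2|\nabla r|^2
-{\rm Im}\,\zeta\ \nabla\eta\cdot{\rm Im}(\bar r\nabla r)\Big].
\end{split}\label{dE}
\end{equation}
The bracket is nonnegative, because $({\rm Im}\,\zeta)^2=c(1-c)$. Moreover,
by (\ref{ly}),
\[
Q\le-\tfrac12\Delta\log A\le\tfrac D4\big(\mu(\tau)+\mu(t-\tau)\big).
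\]
Since $1-c\le\log(1+\eps^2)$, we conclude that
\begin{equation}
E'\le\tfrac D2\log(1+\eps^2)\,\big(\mu(\tau)+\mu(t-\tau)\big)\,E .
\label{gron}
\end{equation}

The right hand side is not integrable at $\tau=0$, so the evolution must be
started by other means. In the appendix we prove that, for an absolute
constant $\delta\in(0,\frac12)$,
\begin{equation}
E(\tau_0)\le32\,(1+\eps^2)^{D/2}\,p_t(g),\qquad
\tau_0=\delta\min(t,1/h). \label{start}
\end{equation}
By (\ref{ly}), $\int_{\tau_0}^{t}\mu\le2+\log(1/\delta)$. Combining
(\ref{cs}), (\ref{gron}) and (\ref{start}) gives the first of our two
estimates: for all $g$, $t$ and $\eps$,
\begin{equation}
\big|p_{t/(1+i\eps)}(g)\big|\le32\,(1+\eps^2)^{CD}\,p_t(g). \label{one}
\end{equation}

\section{Modular Inversion of the Kernel on the Disk}

Fix $g$ and put $u=1/t$ and $F(u)=p_{1/u}(g)$. The second estimate that we
need is
\begin{equation}
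u^2(\log F)''(u)\le CD\qquad\text{for all }u>0 . \label{two}
\end{equation}

We first record what the two estimates imply. Let $\kappa\ge1$ be at least
the exponent in (\ref{one}), and suppose that
$u'^2(\log F)''(u')\le\kappa$ for $u/2\le u'\le3u/2$. Define
\[
H(w)=e^{-wu(\log F)'(u)}\,\frac{F(u(1+w))}{F(u)} .
\]
For $w=x+iy$ with $|w|\le\frac12$ we have $u(1+w)=u(1+x)(1+i\eps)$ with
$|\eps|\le2|y|$. Hence
\[
|H(w)|\le32\,(1+4y^2)^\kappa e^{2\kappa x^2}\le32\,e^{4\kappa|w|^2}.
\]
Also $H(0)=1$, $H'(0)=0$ and $H''(0)=u^2(\log F)''$. Schwarz's lemma on the
disc $|w|\le1/(2\sqrt\kappa)$ gives $|H(w)-1|\le C\kappa|w|^2$ there. For
imaginary $w$ outside this disc we use (\ref{one}) directly. The outcome is
\begin{equation}
|u^2(\log F)''(u)|\le C\kappa,\qquad
|H(i\eps)-1|\le C\kappa\,\eps^2(1+\eps^2)^\kappa\quad(\eps\in\mathbb R).
\label{local}
\end{equation}

Let us prove (\ref{two}), beginning with $ht\le4$. Take $g=e^Y$ with
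$Y\in{\cal U}$. In (\ref{dir}), $P_{1/u}(Y)$ is the probability that
$b\in\sqrt u\,{\cal C}$, where
\[
{\cal C}=\{b:\ b_\sigma\in{\cal U}-\sigma Y\text{ for all }\sigma\}
\]
is convex and contains $0$. The function
$\lambda\mapsto\log{\rm Prob}(b\in\lambda{\cal C})$ is therefore concave and
nondecreasing, so $\log P_{1/u}$ is concave in $u$. Then (\ref{dir}) gives
\begin{equation}
u^2(\log F)''\le t|\rho|^2=htD/12 . \label{small}
\end{equation}
By continuity this holds for all $g$, which proves (\ref{two}) for $ht\le4$.

For larger $t$ we denote $t$-derivatives by dots, so that
\begin{equation}
u^2(\log F)''=t^2\ddot L+2t\dot L . \label{conv}
\end{equation}
From $\dot p_t(g)=-\frac12\int\nabla p_{t/2}\cdot\nabla f_{t/2}$ and
(\ref{decay}) we get
\begin{equation}
|\dot L_t|\le CDh\,e^{-ht/4}\qquad(ht\ge1). \label{Ldot}
\end{equation}
For $1\le h\tau\le2$, eq.~(\ref{small}) allows us to apply (\ref{local}) at
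$u=1/\tau$ with $\kappa=CD$. With (\ref{conv}) and (\ref{Ldot}) this gives,
everywhere on $G$,
\begin{equation}
|\ddot L_\tau|\le CDh^2\qquad(1\le h\tau\le2). \label{Lddot}
\end{equation}

Now let $ht\ge4$. Denote by $\langle\cdot\rangle_\tau$ the average in the
probability density $p_\tau f_\tau/p_t(g)$, and by $V(\tau)$ the variance of
$\dot L_\tau$ in this density. For any smooth $X_\tau$, integration by parts
gives $\frac d{d\tau}\langle X\rangle_\tau=\langle\DD X\rangle_\tau$. Since
$\DD\dot L=0$ and $\DD\ddot L=-\DD(\dot L^2)=|\nabla\dot L|^2$, we have
\begin{equation}
V'=-\langle|\nabla\dot L|^2\rangle_\tau
=-\frac d{d\tau}\langle\ddot L\rangle_\tau . \label{var}
\end{equation}

The function $\dot L_\tau$ is a class function. By Weyl's integration
formula and (\ref{dir}), its averages may be computed on the alcove, with a
density proportional to
\[
\varpi(x)\;e^{-|x|^2/2\tau}P_\tau(x)\;\cdot\;
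J(x)\,\K_{0,2}(g^{-1},e^x;t-\tau).
\]
The factors after $\varpi$ are log-concave by section 2. On the alcove
$0<\alpha(x)<2\pi$ for $\alpha>0$, so
\[
-\nabla^2\log\varpi=\sum_{\alpha>0}\frac{\alpha\otimes\alpha}{\alpha(x)^2}
\ge\frac h{4\pi^2}.
\]
The Brascamp--Lieb inequality \cite{BL} states that if $-\nabla^2\log$ of a
probability density on a convex set is at least $\lambda$, then
${\rm Var}\,X\le\lambda^{-1}\langle|\nabla X|^2\rangle$. Thus
$V'\le-hV/4\pi^2$. By (\ref{var}) and (\ref{Lddot}),
\[
(1-e^{-1/4\pi^2})\,V(1/h)\le V(1/h)-V(2/h)\le CDh^2 ,
\]
and therefore $V(t/2)\le CDh^2e^{-ht/8\pi^2}$.

Differentiate $p_{a+b}(g)=\int p_a\,(p_b\circ\iota)$ once in $a$ and once in
$b$, at $a=b=t/2$. This shows that $\ddot L_t(g)$ is the covariance of
$\dot L_{t/2}$ and $\dot L_{t/2}\circ\iota$. Both have variance $V(t/2)$, so
$\ddot L_t(g)\le V(t/2)$. Inserting this and (\ref{Ldot}) in (\ref{conv})
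completes the proof of (\ref{two}).

We can now invert the Laplace transform. Take $\kappa=CD$ large enough for
both (\ref{one}) and (\ref{two}), so that (\ref{local}) holds at every $u$.
For $b\ge8\kappa$ and real $\sigma$ define
\begin{equation}
I(\sigma)=\frac1{2\pi i}\int_{u-i\infty}^{u+i\infty}du'\,
e^{\sigma u'}\,u'^{\,-b-1}F(u') . \label{inv}
\end{equation}
By (\ref{one}) the integral converges absolutely, is continuous in $\sigma$
and does not depend on $u>0$. It also satisfies
$|I(\sigma)|\le Ce^{\Psi(u)}$ for every $u$, where
\[
\Psi(u)=\sigma u-b\log u+\log F(u).
\]

Suppose that $\Psi$ has a critical point, and put the contour through it.
With $u'=u(1+i\eps)$, eq.~(\ref{inv}) becomes
\[
I(\sigma)=\frac{e^{\Psi(u)}}{2\pi}\int d\eps\;
e^{ib\eps}(1+i\eps)^{-b-1}H(i\eps).
\]
If $H$ is replaced by $1$, the integral divided by $2\pi$ equals
$b^be^{-b}/\Gamma(b+1)\ge1/(3\sqrt b)$. By (\ref{local}), the error in this
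replacement is at most
\[
C\kappa\int d\eps\,\eps^2(1+\eps^2)^{-b/4}\le C\kappa\,b^{-3/2}.
\]
Hence $I(\sigma)>0$ as soon as $b\ge C\kappa$.

Suppose instead that $\Psi$ has no critical point. Since $F(0+)>0$ we have
$\Psi(0+)=+\infty$, so $\Psi$ is decreasing. If it tends to $-\infty$, then
$I(\sigma)=0$. It can tend to a finite limit for at most one $\sigma$,
because for any larger $\sigma$ it would tend to $+\infty$. By continuity,
$I\ge0$ everywhere.

For $\sigma<0$ we have $\Psi\to-\infty$, because $F$ grows at most like
$u^{D/2}$, and so $I(\sigma)=0$. A continuous integrable function with
nonnegative Fourier transform is recovered by Fourier inversion. Setting
$k=2b+2$, we arrive at
\begin{equation}
p_t(g)=t^{-k/2}\int_0^\infty d\sigma\,e^{-\sigma/t}\,I(\sigma),\qquad
I\ge0 , \label{cm}
\end{equation}
for every real $k\ge C_0D$, where $C_0\ge4$ is an absolute constant.

\section{The Partition Function on an Arbitrary Surface}

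We return to a general compact connected $G$, with Haar measure of mass one.
It is a finite quotient of a Riemannian product of a flat torus and of simple
simply connected groups, whose metrics are multiples of those used above.
Its heat kernel is a finite sum of products of the heat kernels of the
factors. On a torus of dimension $d$, the function $t^{d/2}p_t$ is a sum of
exponentials $e^{-\sigma/t}$ with positive coefficients. Complete
monotonicity in $1/t$ is preserved by sums, products, rescalings of $t$ and
multiplication by positive powers of $t$. Therefore $t^{k/2}p_t(g)$ is
completely monotone in $1/t$ for all $G$ and all $k\ge C_0D$.

We next identify the density. We have
$|\Omega_k(x)|\le{\rm const}\,(1+x)^{-(k-1)/2}$, with $k>2D+1$. By Weyl's
law, the series in (\ref{pos}) then converges absolutely and locally
uniformly for $s>0$, and is $O(1+s^{-D})$. It can be integrated term by
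term, and
\[
\int d\xi\,\varphi_t(\xi)\,\Omega_k(|\xi|\sqrt{C_2})=e^{-tC_2/2}
\]
proves (\ref{main}). For the disk, write $\omega_s=\W_{0,1}(\cdot\,;s)$. In
polar coordinates, (\ref{main}) says that $t^{k/2}p_t(g)$ is a positive
multiple of the Laplace transform of $s^{k-2}\omega_s(g)$ in the variable
$\sigma=s^2/2$. By uniqueness of the Laplace transform, $\omega_s\ge0$. Its
integral over $G$ is $1$.

For a general surface we use the orthogonality relations
\[
\int da\,db\,\chi_R(x\,aba^{-1}b^{-1})=\frac{\chi_R(x)}{d_R^2},\qquad
\int dU\,\chi_R(x\,UgU^{-1})=\frac{\chi_R(x)\chi_R(g)}{d_R}.
\]
They give
\begin{equation}
\W_{\gamma,n}(g_1,\dots,g_n;s)=\int da\,db\,dU\;
\omega_s\Big(\prod_{l=1}^\gamma a_lb_la_l^{-1}b_l^{-1}
\prod_{i=1}^nU_ig_iU_i^{-1}\Big)\ \ge\ 0 , \label{surf}
\end{equation}
which completes the proof of (\ref{pos}).

Replacing the commutators by squares covers nonorientable surfaces. Wilson
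loops are covered too. The joint law of the holonomies along an embedded
graph is a product of heat kernels, one for each face \cite{Levy}, and each
factor can be replaced by $\int d\xi\,\varphi_t(\xi)\,\omega_{|\xi|}$.

We can now address the difficulty with sewing raised in \cite{CDMP}. For
independent uniform unit vectors $e,e'\in\mathbb R^k$, the definition of
$\Omega_k$ gives
\[
\Omega_k(sx)\,\Omega_k(s'x)=\big\langle\Omega_k(|se+s'e'|\,x)\big\rangle .
\]
This is the product formula behind Kingman's radial random walks
\cite{King}. With the orthogonality of characters it yields
\begin{equation}
\begin{split}
\int dg\,\W_{\gamma,n+1}(\dots,g;s)\,\W_{\gamma',n'+1}(g^{-1},\dots;s')
&=\big\langle\W_{\gamma+\gamma',n+n'}(\dots;|se+s'e'|)\big\rangle,\\
\int dg\,\W_{\gamma,n+2}(g,g^{-1},\dots;s)&=\W_{\gamma+1,n}(\dots;s).
\end{split}\label{sew}
\end{equation}
Sewing two surfaces thus adds their matrices $\xi$ and $\xi'$. The areas add
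because the variances of independent Gaussians do.

This also gives a model with branch points and loops. Take $k=mD$, and cut
the surface into cylinders of areas $t_e$ joined by caps and pants of zero
area. These are the edges and vertices of a graph $\Gamma$. On each edge put
$m$ adjoint fields with the KM action
$\frac12\int_0^{t_e}dx\sum_{a=1}^m|\partial B^a+[A,B^a]|^2$, with $B^a$ fixed
at one end. Whatever $A$ is, the covariant increment $\xi_e\in\g^m$ along
the edge has the law $\varphi_{t_e}$, and
\begin{equation}
\begin{split}
\K_{\gamma,n}\Big(g_1,\dots,g_n;\sum_et_e\Big)
&=\int\prod_ed\xi_e\,\varphi_{t_e}(\xi_e)\;\W_\Gamma,\\
\W_\Gamma&=\sum_Rd_R^{\,2-2\gamma-n}\prod_i\chi_R(g_i)
\prod_e\Omega_k\big(|\xi_e|\sqrt{C_2(R)}\big).
\end{split}\label{graph}
\end{equation}
The weight $\W_\Gamma$ is obtained by sewing the nonnegative cylinder weights
$\W_{0,2}(\cdot,\cdot\,;|\xi_e|)$ at the vertices. It is nonnegative, being
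(\ref{surf}) with $\omega_s$ replaced by the convolution of the
$\omega_{|\xi_e|}$.

Positivity has consequences that the alternating expansions do not display.
Taking absolute values in (\ref{main}), and using that a Laplace transform
of a positive measure is log-convex, we get
\begin{equation}
\Big|\K_{\gamma,n}\Big(\frac t{1+i\eps}\Big)\Big|
\le(1+\eps^2)^{k/4}\,\K_{\gamma,n}(t),\qquad
u^2\partial_u^2\log\K_{\gamma,n}(1/u)\ge-\frac k2 . \label{cons}
\end{equation}
These hold for all surfaces and boundary holonomies. For $U(N)$ and $SU(N)$
we may take $k=mN^2$, so they remain nontrivial in the 't~Hooft limit.

Finally we show in what sense the result is optimal. If $t^{k/2}\K$ is
completely monotone in $1/t$, it is nondecreasing in $t$. On the sphere,
$\K_{0,0}$ behaves as $t^{-D/2}$ when $t\to0$, so $k\ge D$ is necessary. The
order of $k$ therefore cannot be improved.

By the same monotonicity, $e^{-Et}\K_{\gamma,n}$ has no positive
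representation for any $E>0$ and any $k$, since $t^{k/2}e^{-Et}\K_{\gamma,n}$
tends to $0$ at large $t$. This applies to the $SU(N)$ kernels in the
normalization of \cite{CDMP}, where $E=N(N^2-1)/24$.

Nor does one matrix suffice. For $SU(2)$, Poisson summation gives
\[
\K_{0,0}=2\sqrt\pi\,e^{t/4}\,t^{-3/2}\sum_{l\in\mathbb Z}
\Big(1-\frac{8\pi^2l^2}t\Big)e^{-4\pi^2l^2/t}.
\]
For $5<k<7$, the inverse Laplace transform of $t^{k/2}\K_{0,0}$ diverges like
$-(\sigma-4\pi^2)^{(k-7)/2}$ as $\sigma\downarrow4\pi^2$. Positivity for one
$k$ implies it for all larger $k$. Hence $k\ge7$ is necessary, and $m\ge3$.

\section{Conclusions}

For any compact connected group and any surface, QCD2 is exactly a Gaussian
model of a bounded number of matrices, with a nonnegative weight that does
not contain the coupling. This answers the question of \cite{CDMP}, and on
the cylinder and the torus it removes the signs from the modular inversion.
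In analytic terms, $\omega_s$ is the fundamental solution of the
Euler--Poisson--Darboux equation
$\partial_s^2\omega+\frac{k-1}s\partial_s\omega=\Delta\omega$. We have shown
that this equation preserves positivity on $G$ for $k\ge C_0D$, while the
threshold in flat space is $k=D$.

The model is not the one-matrix KM model of \cite{CDMP}. It has $m$
matrices, and the periodicity of the eigenvalues is replaced by the
nonpolynomial weight (\ref{pos}). We have not computed $C_0$, and the value
produced by our proof is large. It would be interesting to find the smallest
$m$, and to express $\W_{\gamma,n}$ as the volume of an explicit set, as was
done at zero area in \cite{FGLT}.

\section{Appendix A}

Here we prove (\ref{start}). Write $\tau=\tau_0$, $f=f_\tau$ and
$\psi=p_{\zeta\tau}$. Since $h\tau\le\delta$ and $t-\tau\ge\tau/2\delta$,
eq.~(\ref{grad}) gives $\|\nabla\log f\|\le4\pi\delta/\tau$. The function
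$Y\mapsto\log f(e^Y)$ on $\g$ obeys the same bound, because the differential
of the exponential map is an average of adjoint rotations. We shall require
$\delta$ to be smaller than finitely many absolute constants.

A standard Gaussian vector $Z_1\in\g$ satisfies
$\langle\|Z_1\|\rangle\le C\sqrt h$. For the classical algebras this is the
usual bound on the norm of a Gaussian matrix, and there are only five
others. By L\'evy's maximal inequality the same bound holds for
$\sup_\sigma\|b_\sigma\|$. Markov's inequality then gives, for small
$\delta$,
\begin{equation}
\int_{B_{\pi/8}}\varphi_\tau\ge\tfrac12,\qquad
\tfrac12\le P_\tau\le1\ \text{ on }B_{3\pi/2}. \label{half}
\end{equation}

Consider the invariant function
\[
\Theta(Y)=e^{-\tau|\rho|^2/2}\,p_\tau(e^Y)/\varphi_\tau(Y),\qquad Y\in\g ,
\]
which equals $P_\tau/j$ on ${\cal U}$. By (\ref{ham}), $\log\Theta$ is convex
on $\tc$. By Kostant's theorem, $\log\Theta(Y)$ is the maximum of
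$\log\Theta$ over the projection on $\tc$ of the orbit of $Y$. It is thus a
maximum of convex functions of $Y$, and is convex on $\g$.

On $B_{3\pi/2}$ we have $\|\nabla\log j\|\le Ch$. Indeed, for a long root
$\beta$ the numbers $\langle\alpha,\beta\rangle$ are integers, so
$\sum_{\alpha>0}|\langle\alpha,\beta\rangle|
\le\sum_{\alpha>0}\langle\alpha,\beta\rangle^2=2h$. If $Y\in B_\pi$ and
$v\in{\cal O}$, then $Y+\frac\pi4v\in B_{3\pi/2}$. Convexity and
(\ref{half}) give
\[
\tfrac\pi4\,\partial_v\log\Theta(Y)
\le\log\Theta(Y+\tfrac\pi4v)-\log\Theta(Y)\le\log2+Ch .
\]
Let $\log\tilde\Theta$ be the supremum of the tangent planes to $\log\Theta$
at the points of $B_\pi$. Then $\tilde\Theta\le\Theta$ everywhere, with
equality on $B_\pi$, and $\|\nabla\log\tilde\Theta\|\le Ch$ almost
everywhere.

Introduce the probability measure
\[
d\nu={\cal Z}^{-1}\varphi_\tau(Y)\,e^{U(Y)}\,dY,\qquad
U=\log f(e^Y)-\log\tilde\Theta(Y).
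\]
For small $\delta$ we have
$\|\nabla U\|\le C\delta/\tau\le\pi/8\tau$. Smoothing $U$ preserves this
bound and changes $U$ by a uniformly small amount, so in deriving
(\ref{conc}) we may assume $U$ smooth. Run the stationary Langevin processes
for $\nu$ and for $\varphi_\tau$ with the same noise. Their difference obeys
the ordinary differential equation
$(Y-Z)'=-(Y-Z)/\tau+\nabla U(Y)$. In the long time limit this gives a
coupling of $Y\sim\nu$ and $Z\sim\varphi_\tau$ with $\|Y-Z\|\le\pi/8$.

Put $B=B_{\pi/4}$. In this coupling the Euclidean distances satisfy
$\dist(Y,B)\le\dist(Z,B_{\pi/8})$. Maurey's inequality \cite{Mau} states that
$\langle e^{\dist(Z,S)^2/4\tau}\rangle\le1/{\rm Prob}(Z\in S)$ for any closed
set $S$. With (\ref{half}) we obtain
\begin{equation}
\nu(B)\ge\tfrac12,\qquad \int\Xi\,d\nu\le2,\qquad
\Xi(Y)=e^{\dist(Y,B)^2/4\tau}. \label{conc}
\end{equation}
On $B$ we have $j^2\Theta=P_\tau^2/\tilde\Theta\ge1/4\tilde\Theta$, so
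\begin{equation}
p_t(g)=\int_Gp_\tau f\ \ge\ e^{\tau|\rho|^2/2}\int_BdY\,
\varphi_\tau\,j^2\,\Theta\,f(e^Y)\ \ge\ \tfrac18\,e^{\tau|\rho|^2/2}{\cal Z}.
\label{low}
\end{equation}

We also need to count the sheets of the exponential map. We claim that
\begin{equation}
\sum_{Y:\ e^Y=x}\frac1{\Xi(Y)}\le2\qquad\text{for every regular }x\in G .
\label{sheets}
\end{equation}
After a conjugation, the solutions are $y+2\pi q$ with $y\in\tc$ and $q$ in
the coroot lattice. Choose for $y$ the solution nearest to $B$. Then
\[
2\,\dist(y+2\pi q,B)\ge\dist(y+2\pi q,B)+\dist(y,B)
\ge\dist(2\pi q,B_{\pi/2}).
\]
If $q\ne0$, some root has $\alpha(q)\ge2$. Otherwise $2\pi q$ would be
conjugate to a nonzero point of the closed alcove with trivial exponential.
For this root $|q-\alpha^\vee|^2\le|q|^2-|\alpha^\vee|^2$. By induction,
$q=\alpha_1^\vee+\dots+\alpha_l^\vee$ with
$2l\le\sum_i|\alpha_i^\vee|^2\le|q|^2$.

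Since $|\langle X,\alpha^\vee\rangle|\le\frac12|\alpha^\vee|^2\|X\|$, every
$X\in B_{\pi/2}$ satisfies
$\langle2\pi q-X,q\rangle\ge\frac{7\pi}4|q|^2$. Hence
$\dist(y+2\pi q,B)\ge2|q|$, and
$1/\Xi(y+2\pi q)\le e^{-|q|^2/\tau}\le e^{-2lh/\delta}$. There are at most
$D^l$ sums of $l$ coroots, and $D\le3h^2$. For small $\delta$ we have
$De^{-2h/\delta}\le\frac12$, and (\ref{sheets}) follows.

Now let $F$ be continuous on $G$. We have
$|\varphi_{\zeta\tau}|=(1+\eps^2)^{D/4}\varphi_\tau$ and
${\rm Re}\,\zeta\le1$. The wrapping formula (\ref{wrap}) and the
Cauchy--Schwarz inequality give
\[
\Big|\int_G\psi F\Big|^2\le(1+\eps^2)^{D/2}e^{\tau|\rho|^2}
\Big(\int_\g\frac{j^2|F|^2p_\tau}{f\,\Xi}\Big)
\Big(\int_\g\frac{\varphi_\tau^2\,f\,\Xi}{p_\tau}\Big),
\]
where $F$, $f$ and $p_\tau$ are evaluated at $e^Y$ on the right. By
(\ref{sheets}), the first integral is at most $2\int_G|F|^2p_\tau/f$. By
$\Theta\ge\tilde\Theta$ and (\ref{conc}), the second is at most
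$2e^{-\tau|\rho|^2/2}{\cal Z}$. Using (\ref{low}) we find
\[
\Big|\int_G\psi F\Big|^2\le32\,(1+\eps^2)^{D/2}\,p_t(g)
\int_G|F|^2\,\frac{p_\tau}f .
\]
For $F=\bar\psi f/p_\tau$ both integrals equal $E(\tau_0)$, and
(\ref{start}) follows.

\end{document}
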